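\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\Sk}{\mathcal S}
\newcommand{\T}{\mathfrak T}
\newcommand{\bH}{\mathbf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Triangular decomposition of skein algebras\\ for groups and supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Higgins proved that the $SL_3$ stated skein algebra of a triangulated surface is the kernel of an explicit map out of a tensor product of skein algebras of triangles. We study this statement for an arbitrary coribbon Hopf algebra. When the colors of the strands form a tilting system, his exact sequence is the beginning of a split resolution. This covers every connected reductive group, every ground ring and every $q$. Without this hypothesis the statement can fail even at generic $q$. For $GL(m|n)$ with $mn>0$, no choice of colors makes the sequence exact on a surface without boundary. With the standard colors the splitting morphism is not injective there, although its kernel and cokernel are killed by a single loop. For $GL(m|1)$ we compute the failure of exactness in every degree.
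\end{abstract}

\section{Introduction}

A ribbon category assigns to an oriented surface a skein algebra, which is spanned by colored ribbon graphs and multiplied by stacking. The relations are local, and one would like to recover the whole algebra from the pieces of a triangulation. For the Kauffman bracket, L\^e did this by letting strands end on the boundary with states \cite{Le18}. Cutting along an ideal triangulation embeds his stated skein algebra in a tensor product of algebras of triangles, and the image was found in \cite{CL22,KQ19}.

Higgins \cite{Hig20} carried this out for $SL_3$ over any commutative ring. For an ideal triangulation with triangles $\T$ and interior edges $\mathcal E$, he proved that
\begin{equation}\label{three}
0\to \Sk(\Sigma)\xrightarrow{\ \Delta\ }\bigotimes_{\T}\Sk(\T)\longrightarrow \Big(\bigotimes_{\T}\Sk(\T)\Big)\otimes H^{\otimes\mathcal E}
\end{equation}
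is exact, where $H=\mathcal O_q(SL_3)$ is the algebra of the bigon. His proof uses a basis given by the Diamond Lemma, and he raised the question of what could replace that basis for other groups.

L\^e and Sikora \cite{LS24} defined stated skein algebras for $SL_n$ and studied the image of $\Delta$. They proved injectivity for connected surfaces with boundary and conjectured it in general. Wang settled this for special values of $q$ \cite{Wan24}. For semisimple categories, such as those of quantum groups at generic $q$, the skein algebra is known to be an algebra of invariants \cite{BBJ18,GJS23,BFR23}. The difficult case is a category that is not semisimple on a surface without boundary. Brown and Ha\"ioun \cite{BH26} recently showed that the corresponding comparison map can have a kernel and a cokernel for the annulus and a small quantum group at a fourth root of unity.

Our goal is to find how far (\ref{three}) extends, both to the right and to other Hopf algebras. The sequence is the start of an infinite complex, which we call the triangular complex. We prove the following.

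\begin{itemize}
\item For any coribbon Hopf algebra, if the colors form a tilting system, then the triangular complex is split exact in every degree (Theorem 1).
\item This holds for the tilting modules of every connected reductive group, over every commutative ring and at every $q$. No smaller system of colors will do (Theorem 2).
\item For a finite-dimensional Hopf algebra, (\ref{three}) can be exact for all surfaces only in the semisimple case (Proposition 5).
\item For $GL(m|n)$ with $mn>0$, at generic $q$ or at $q=1$, no system of colors makes (\ref{three}) exact on a surface without boundary. With the standard colors, it fails at both places (Theorem 3). The defect is killed by any loop with a projective color (Proposition 4).
\item For $GL(m|1)$ we compute all the cohomology of the triangular complex (Theorem 4). For example, for $GL(1|1)$ the kernel of $\Delta$ has dimension $2^{k-1}-1$, where $k$ is the rank of $H_1(\Sigma)$.
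\end{itemize}

The case $SL_3$ of Theorem 2 contains the exactness of (\ref{three}). The exactness of the remaining terms appears to be new even there.

Our substitute for the basis is a comparison of degrees. The skein algebra is the top cohomology of a bar complex in degrees $\le0$, while the triangular complex lies in degrees $\geq 0$. For a tilting system the two are quasi-isomorphic, so both have cohomology only in degree $0$. The comparison is a standard tool of derived Morita theory \cite{Kel94}. The use of good filtrations in such problems goes back to the work of Donkin and Zubkov on matrix invariants \cite{Don92,Zub96}. For supergroups, we express the defect as Tate cohomology and compute it in the blocks of atypicality one.

We do not obtain a necessary and sufficient condition for an arbitrary Hopf algebra. For $GL(m|n)$ with $m,n\ge2$ we show that the kernel is nonzero but do not determine it.

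\section{The stated skein algebra}

Let $\R$ be a commutative ring. Let $H$ be a coribbon Hopf algebra over $\R$ that has bijective antipode and is projective as an $\R$-module. We write $\C$ for the ribbon category of $H$-comodules that are finitely generated and projective over $\R$. The external product $X\boxtimes Y$ is a comodule over $H\otimes H$.

The two regular coactions and the antipode make $H$ into an $H\otimes H$-comodule $\bH$, for which the matrix coefficient maps $X^*\boxtimes X\to\bH$ are morphisms. Restricting along the multiplication gives the adjoint comodule $\cH$ and morphisms $X^*\otimes X\to\cH$. For comodules $P,N$ over a coalgebra $K$, with $P$ finitely generated and projective over $\R$, we compute $\Ext_K(P,N)$ by the cobar complex
\[
C_K^\bullet(P,N)=\Hom_\R(P,N\otimes K^{\otimes\bullet}).
\]

\begin{definition}
A \textit{ribbon subcategory} is a full subcategory $\A\subset\C$ that contains $\one$ and is closed under direct sums, summands, tensor products and duals. It is a \textit{system of colors} if $\int^{X\in\A}X^*\boxtimes X\to\bH$ is an isomorphism.
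\end{definition}

The last condition will say that the algebra of the bigon is $H$.

We use punctured bordered surfaces as in \cite{Hig20}, and we give each boundary arc a coorientation, either incoming or outgoing. Consider an $\A$-colored ribbon graph in $\Sigma\times(0,1)$ whose ends over a boundary arc $b$ lie along one vertical segment. Reading these ends in order of height, with the coorientation as the positive direction for strands, gives an object $X_b$. A \textit{state} at $b$ is a vector in $X_b$ if $b$ is incoming, and a linear form on $X_b$ if $b$ is outgoing.

\begin{definition}
The \textit{stated skein algebra} $\Sk(\Sigma)$ is spanned by isotopy classes of such graphs with states. The relations are linearity in the states, the Reshetikhin--Turaev relations in balls, and the rule that a coupon next to the boundary can be removed by applying it to the state. The product $xy$ places $x$ above $y$.
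\end{definition}

This is the usual categorical form of the definition; see \cite{Hai22,BFR23,BH26}. For $SL_3$ and tilting modules it gives the algebras of \cite{Hig20}. Indeed, webs present the tilting category up to sums and summands \cite{Eli15}, and the boundary relations evaluate webs on states, with a half twist identifying the two coorientations \cite{LS24}.

We use two standard facts \cite{Wal06,Coo23,GJS23}. First, the skein module of a ball with ends $X_1,\dots,X_r$ is $\Hom(\one,X_1\otimes\dots\otimes X_r)$. Second, skein modules satisfy excision along an ideal arc. That is, the skein module of $\Sigma$ is the coend over $X\in\A$ of the skein modules of the cut surface in which a strand colored $X$ leaves through one copy of the arc and returns through the other.

\section{The splitting morphism and the triangular complex}

Fix a system of colors $\A$. To split a graph along a cooriented ideal arc, we cut it and insert the identity tensor $\sum_i v^i\otimes v_i\in X^*\otimes X$ as the pair of new states. Here $X$ is the object crossing the arc. The identity tensor is compatible with morphisms and tensor products, so this defines an algebra morphism. Splitting off a bigon gives the usual coaction of $H$ on the states at a boundary arc. It is a right coaction for one coorientation and a left coaction for the other.

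Let $\tau$ be an ideal triangulation of $\Sigma$ with cooriented edges. Write $\mathcal T$ for its set of triangles and $\mathcal E$ for its set of interior edges. Then $M=\bigotimes_{\T\in\mathcal T}\Sk(\T)$ is a bicomodule over $H^{\otimes\mathcal E}$. Put $C^p=M\otimes(H^{\otimes\mathcal E})^{\otimes p}$, and define
\begin{align*}
d(x\otimes h_1\otimes\dots\otimes h_p)={}&x_{(0)}\otimes x_{(1)}\otimes h_1\otimes\dots\otimes h_p\\
&+\sum_{i=1}^p(-1)^i x\otimes \dots\otimes h_{i(1)}\otimes h_{i(2)}\otimes\cdots\\
&+(-1)^{p+1}x_{(0)}\otimes h_1\otimes\dots\otimes h_p\otimes x_{(-1)}.
\end{align*}
This is Cartier's complex of the bicomodule $M$. We denote its cohomology by $HH^i$.

\begin{definition}
The \textit{triangular complex} is
\begin{equation}\label{complex}
0\to\Sk(\Sigma)\xrightarrow{\ \Delta\ }C^0\to C^1\to C^2\to\cdots,
\end{equation}
where $\Delta$ splits along all interior edges. Its first terms are (\ref{three}). We say that $\A$ has a \textit{triangular decomposition} on $\Sigma$ if $\Delta:\Sk(\Sigma)\to HH^0$ is bijective.
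\end{definition}

Let $r$ be the number of all edges of $\tau$, and put $K=H^{\otimes 2r}$. A $K$-comodule $N$ has two coactions of $H$ for each edge. Assign the first to the triangle that the coorientation points into, and the second to the triangle that it points out of. At a boundary edge, one of the two is discarded. Now multiply the three coactions at each triangle in the order of its sides, starting from a chosen corner. This is restriction along a coalgebra map $K\to H^{\otimes\mathcal T}$, and we call the result $N_\tau$.

Suppose that $P=\boxtimes_e(X_e^*\boxtimes Y_e)$ with $X_e,Y_e\in\A$. Then $P_\tau=(\boxtimes_\T U_\T)\otimes U_\partial$, where each $U_\T$ lies in $\A$ and $U_\partial$ is the module of boundary states. Put
\[
\psi(P)=\Big(\bigotimes_\T\Hom(\one,U_\T)\Big)\otimes U_\partial .
\]
There is a natural map $\psi(P)\to\Hom(\one,P_\tau)$. Excision says that
\begin{equation}\label{exc}
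\Sk(\Sigma)=\int^{(X_e)}\psi\big(\boxtimes_e(X_e^*\boxtimes X_e)\big).
\end{equation}

\begin{proposition}
We have $HH^i\cong\Ext^i_{H^{\otimes\mathcal T}}(\one,(\bH^{\boxtimes r})_\tau)$. In terms of this and (\ref{exc}), the morphism $\Delta$ is induced by the maps $X_e^*\boxtimes X_e\to\bH$.
\end{proposition}

\begin{proof}
Start with a single triangle. For $U\in\A$, the Yoneda lemma gives $\int^X\Hom(\one,X\otimes U)\otimes X^*=U$. Apply this to the first side, and apply the condition in Definition 1 to the other two sides. We get $\Sk(\T)\cong H\otimes H$.

For any comodule $U$, the comodule $H\otimes U$ is cofree, so its cobar complex is homotopy equivalent to the module $U$. It follows that $\Sk(\T)$ is the module of invariants of $W_\T=(\bH^{\boxtimes3})_\T$, and that the cobar complex of $W_\T$ is homotopy equivalent to $\Sk(\T)$. The three discarded coactions give the boundary coactions on $\Sk(\T)$.

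Now $\bigotimes_\T W_\T$ has a coaction of $H^{\otimes\mathcal T}$ and a commuting bicomodule structure over $H^{\otimes\mathcal E}$. Form the first quadrant double complex of these two structures. Its cohomology in the $\mathcal T$ direction is $C^\bullet$, concentrated in degree $0$.

In the $\mathcal E$ direction, the two copies of $H$ at an interior edge form a cofree bicomodule. Its Cartier complex is homotopy equivalent to one copy of $H$, embedded by the comultiplication. So the cohomology in this direction is the cobar complex of $(\bH^{\boxtimes r})_\tau$, again concentrated in degree $0$. This gives the isomorphism. The last claim holds because inserting the identity tensor is the comultiplication of matrix coefficients.
\end{proof}

For $k\geq0$, the matrix coefficient maps define
\[
\Delta_k:\int^{X_1,\dots,X_k\in\A}\Hom\Big(\one,\bigotimes_{i=1}^kX_i^*\otimes X_i\Big)\longrightarrow\Hom(\one,\cH^{\otimes k}).
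\]

\begin{proposition}
Suppose that $\Sigma$ is connected and has no boundary, and let $k$ be the rank of $H_1(\Sigma)$. Then $HH^i\cong\Ext_H^i(\one,\cH^{\otimes k})$, and $\Delta:\Sk(\Sigma)\to HH^0$ is isomorphic to $\Delta_k$ as a linear map. For $j\le k$, the map $\Delta_j$ is a direct summand of $\Delta_k$.
\end{proposition}

\begin{proof}
Regard the triangles as the vertices of the dual graph. The braiding lets us reorder the tensor factors at a vertex, naturally in all of them. Take an edge with distinct endpoints, and let $U$ and $U'$ be the remaining factors there. On the skein side,
\[
\int^X\Hom(\one,U\otimes X)\otimes\Hom(\one,X^*\otimes U')=\Hom(\one,U\otimes U').
\]
On the other side, $U\otimes\bH\otimes U'$ is cofree for the coaction at the second endpoint, and its invariants are $U\otimes U'$. So the two vertices can be merged in every cohomological degree. The two identifications agree, since both contract $X$ with $X^*$.

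Contract a spanning tree in this way. This leaves one vertex with $k$ loops, and we reorder the factors so that the two ends of each loop are adjacent.

Finally, coloring the last $k-j$ loops by $\one$ maps $\Delta_j$ to $\Delta_k$. The evaluations $X^*\otimes X\to\one$ and the counit $\cH\to\one$ give a retraction.
\end{proof}

Note that $k\geq2$ for every such triangulable surface.

\section{The triangular resolution}

For a ribbon subcategory $\A$, let $\langle\A\rangle$ be the smallest class of objects of $\C$ that contains $\A$, is closed under summands, and contains the third term of a short exact sequence in $\C$ whenever it contains the other two.

\begin{definition}
A ribbon subcategory $\A$ is a \textit{tilting system} if the following hold.
\begin{itemize}
\item[(T1)] $\Ext^i_H(X,Y)=0$ for all $X,Y\in\A$ and $i>0$.
\item[(T2)] $\bH$ is a directed union of subcomodules, each of which has a finite filtration with layers $X\boxtimes Y$, where $X,Y\in\langle\A\rangle$.
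\end{itemize}
\end{definition}

Over an algebraically closed field, (T2) holds whenever $\langle\A\rangle=\C$.

\begin{proposition}
Suppose that $\R$ has finite global dimension. If a complex $F^0\to F^1\to\cdots$ of projective modules has cohomology only in degree $0$, then this cohomology is projective and the augmented complex is split exact.
\end{proposition}

\begin{proof}
Each module of cocycles $Z^i$ is a $d$-th syzygy of $Z^{i+d}$ for every $d$, so it is projective. Hence the sequences $0\to Z^i\to F^i\to Z^{i+1}\to0$ split.
\end{proof}

\begin{theorem}
Suppose that $\R$ has finite global dimension and that $\A$ is a tilting system. Then $\A$ is a system of colors, and the triangular complex of every triangulated surface is a split exact complex of projective $\R$-modules. The same conclusions hold after extension of scalars to any commutative $\R$-algebra.
\end{theorem}

\begin{proof}
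Let $\mathcal B$ be the category of $K$-comodules $P=\boxtimes_e(X_e^*\boxtimes Y_e)$ with $X_e,Y_e\in\A$. By (T1) and Proposition 3, for $X,Y\in\A$ the complex $C_H^\bullet(X,Y)$ is homotopy equivalent to the projective module $\Hom(X,Y)$. By the K\"unneth formula, $C_K^\bullet(P,P')$ is homotopy equivalent to $\Hom_K(P,P')$ for $P,P'\in\mathcal B$, and this module is the tensor product of the $\Hom$ modules of the factors. In the same way, $C^\bullet_{H^{\otimes\mathcal T}}(\one,P_\tau)$ is homotopy equivalent to $\psi(P)$.

For a $K$-comodule $N$, form the bar complex $B(N)$ as the direct sum of the complexes
\[
\psi(P_0)\otimes\Hom_K(P_0,P_1)\otimes\dots\otimes\Hom_K(P_{p-1},P_p)\otimes C_K^\bullet(P_p,N)
\]
over all $p\geq 0$ and $P_0,\dots,P_p\in\mathcal B$. A cochain of degree $j$ contributes to total degree $j-p$. There is a chain map
\[
\beta_N:B(N)\longrightarrow C^\bullet_{H^{\otimes\mathcal T}}(\one,N_\tau).
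\]
It vanishes for $p>0$. For $p=0$, it pushes a cochain along $K\to H^{\otimes\mathcal T}$ and evaluates it on the invariant vector given by $\psi(P_0)$.

Suppose first that $N\in\mathcal B$. Filtering by $p$, we may replace $C_K^\bullet(P_p,N)$ by $\Hom_K(P_p,N)$. The bar complex then resolves $\psi(N)$, so $\beta_N$ is a quasi-isomorphism.

The source and target of $\beta_N$ are exact in $N$ and commute with directed unions. Changing one factor at a time, we see that $\beta_N$ is a quasi-isomorphism for every external product of $2r$ objects of $\langle\A\rangle$. By (T2), it is one for $N=\bH^{\boxtimes r}$.

The comodule $\bH$ is cofree over its first factor, and $\Hom_H(X^*,\bH)=X$. Hence $\Ext_{H\otimes H}(X^*\boxtimes Y,\bH)=\Ext_H(Y,X)$, which is $\Hom(Y,X)$ in degree $0$. So $B(\bH^{\boxtimes r})$ is quasi-isomorphic to the bar complex with coefficients $\bigotimes_e\Hom(Y_e,X_e)$. That complex lies in degrees $\le0$. By the Yoneda lemma, its cohomology in degree $0$ is the coend (\ref{exc}).

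The target of $\beta$ lies in degrees $\geq0$. Therefore both complexes have cohomology only in degree $0$, where $\beta$ is the map induced by matrix coefficients.

The argument also applies with one edge and no triangles, where $N_\tau$ is the underlying module of $N$. That case says that $\A$ is a system of colors. Proposition 1 now shows that (\ref{complex}) is exact. The modules $C^p$ are tensor powers of $H$, so Proposition 3 shows that it is split exact.

After an extension of scalars, the colors are the summands of the extended objects of $\A$. The homotopy equivalences above show that the modules $\Hom(X,Y)$ commute with the extension. Coends also commute with it, and they are unchanged by adjoining summands. So the new triangular complex is the extension of the old one, and it is still split exact.
\end{proof}

\begin{remark}
The proof also shows that the bar complex has no homology in negative degrees. Complexes of this kind underlie the derived skein modules of \cite{Bai26}.
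\end{remark}

\section{The skein algebras of reductive groups}

Let $G$ be a split connected reductive group. Fix a Weyl-invariant rational form on its weight lattice that extends the standard form on the roots. Choose $D$ so that the resulting ribbon structure is defined over $\R_0=\mathbb Z[q^{\pm1/D}]$. Let $H=\mathcal O_q(G)$ be Lusztig's integral quantum coordinate algebra \cite{Lus09}, which is free over $\R_0$.

Write $W(\lambda)$ and $\nabla(\lambda)$ for the Weyl and dual Weyl modules. A module is \textit{tilting} if it has a filtration by Weyl modules and one by dual Weyl modules, with projective multiplicity modules. We use the following facts over $\R_0$.

\begin{itemize}
\item[(Q1)] $H$ is the directed union of subcoalgebras $H(\pi)$, for finite saturated sets $\pi$ of dominant weights. The dual of $H(\pi)$ is a split quasi-hereditary algebra with standard modules $W(\lambda)$. As a subcomodule of $\bH$, it is filtered by $\nabla(-w_0\lambda)\boxtimes\nabla(\lambda)$ for $\lambda\in\pi$. See \cite[Ch.~29]{Lus93} and \cite{DS94}.
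\item[(Q2)] Consequently $\Ext^{i}_H(W(\lambda),\nabla(\mu))=0$ for $i>0$. For each $\lambda$ there is a tilting module $T(\lambda)$ with one layer $\nabla(\lambda)$, all other layers having smaller highest weight \cite[\S4]{Rou08}.
\item[(Q3)] Tensor products of tilting modules are tilting. See \cite[Ch.~27]{Lus93} and \cite{Kan98}.
\end{itemize}

For a commutative $\R_0$-algebra $\R$, let $\Tilt_\R$ consist of the summands of the extensions to $\R$ of tilting modules.

\begin{theorem}
Let $\R$ be any commutative ring with an invertible element $q^{1/D}$.
\begin{itemize}
\item[(a)] With colors $\Tilt_\R$, the triangular complex of every triangulated surface is split exact.
\item[(b)] Let $\A\subset\Tilt_\R$ be a system of colors. If $\im\Delta=HH^0$ for one connected triangulated surface without boundary, then $\A=\Tilt_\R$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Over $\R_0$, tilting modules form a ribbon subcategory by (Q3), and they satisfy (T1) by (Q2). Induction on $\lambda$, using $T(\lambda)$, shows that $\nabla(\lambda)\in\langle\Tilt\rangle$. So (T2) follows from (Q1). The ring $\R_0$ has finite global dimension, and Theorem 1 applies.

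(b) By Proposition 2, $\Delta_1$ is onto. Its image is spanned by the twisted quantum characters $t_{X,f}\in\cH$, for $X\in\A$ and $f\in\End(X)$. These are the matrix coefficients that compute the quantum trace of $f$ composed with the action on $X$. Write $t_X=t_{X,\mathrm{id}}$.

Let $\kappa$ be a residue field of $\R$ at a maximal ideal, and let $T_\kappa(\lambda)$ be the indecomposable tilting modules over $\kappa$. An endomorphism of $T_\kappa(\lambda)$ is a scalar plus a nilpotent. A nilpotent endomorphism has zero twisted character, as one sees by filtering by the kernels of its powers. So $t_{X,f}$ reduces to a combination of the $t_{T_\kappa(\lambda)}$ for which $T_\kappa(\lambda)$ is a summand of $X\otimes\kappa$.

The elements $t_{T_\kappa(\lambda)}$ are linearly independent because their highest weights differ. The reduction of $t_{T(\lambda)}$ involves $t_{T_\kappa(\lambda)}$ with coefficient $1$. Since $t_{T(\lambda)}$ lies in the image of $\Delta_1$, every $T_\kappa(\lambda)$ is a summand of the reduction of a color.

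Now let $Y\in\Tilt_\R$, and let $I\subset\End(Y)$ consist of the morphisms that factor through $\A$. Morphism modules between tilting modules are finitely generated and commute with extension of scalars. So $I$ maps onto $\End(Y)\otimes\kappa$ for every $\kappa$. Nakayama's lemma gives $I=\End(Y)$, and so $Y\in\A$.
\end{proof}

\begin{remark}
Part (b) is not vacuous. Take $SL_4$ at $q=1$ over $\mathbb F_2$, with vector representation $V$. The torus $\mathrm{diag}(x,x,x^{-1},x^{-1})$ commutes with an involution of $V$ for which $V$ is a free $\mathbb F_2[\mathbb Z/2]$-module. So every summand of a nonempty tensor word in $V,V^*$ has even weight multiplicities for this torus. The module $\Lambda^2V$ does not, and its character is missing from the image of $\Delta_1$. For surfaces without boundary, the description of the image in \cite[\S8]{LS24} therefore needs a condition on the ground ring.
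\end{remark}

\section{Projective colors}

In this section $\R$ is an algebraically closed field, and we do not assume that $\A$ is a tilting system. The next statement is what remains of the triangular decomposition in general.

\begin{proposition}
Let $\Sigma$ be a connected triangulated surface without boundary. Let $\gamma\in\Sk(\Sigma)$ be a link with a component colored by a projective comodule $P$. Then
\[
\gamma\cdot\ker\Delta=0\qquad\text{and}\qquad\Delta(\gamma)\cdot HH^0\subset\im\Delta .
\]
\end{proposition}

\begin{proof}
Put $X=P^*\otimes P$. Let $\Sk(\Sigma;X)$ be the skein module with an additional end colored $X$ on the top face of the thickened surface, above the interior of a triangle. It is a right $\Sk(\Sigma)$-module. Splitting gives a map $\Delta^X:\Sk(\Sigma;X)\to HH^0(X)$ to a right $HH^0$-module, and $\Delta^X(zx)=\Delta^X(z)\Delta(x)$.

Propositions 1 and 2 hold for this map, with the same proofs and one extra tensor factor $X$. The functor $\Hom(\one,X\otimes-)$ is exact and preserves direct sums, because $X^*$ is projective. So it commutes with the coends defining $\cH^{\otimes k}$, and $\Delta^X$ is bijective.

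Pull a small piece of the $P$-colored component to the top face and cut it open. This gives $\tilde\gamma\in\Sk(\Sigma;X)$ with $\gamma=\mathrm{cap}(\tilde\gamma)$. Capping commutes with splitting and with the right actions.

If $\Delta(x)=0$, then $\Delta^X(\tilde\gamma x)=0$. So $\tilde\gamma x=0$ and $\gamma x=0$. If $y\in HH^0$, write $\Delta^X(\tilde\gamma)y=\Delta^X(z)$. Then $\Delta(\gamma)y=\Delta(\mathrm{cap}(z))$.
\end{proof}

\begin{proposition}
Suppose that $H$ is finite-dimensional. Some system of colors has a triangular decomposition on every triangulable surface if and only if $\C$ is semisimple.
\end{proposition}

\begin{proof}
If $\C$ is semisimple, it is a tilting system. Suppose that it is not. The coend $\cH$ is a Hopf algebra in $\C$, so it has an integral and a cointegral \cite{BKLT00}. Thus there are an invertible object $\alpha$ and morphisms $\iota:\alpha\to\cH$ and $\lambda:\cH\to\alpha$ with $\lambda\iota\ne0$. As a linear form on $H$, the map $\lambda$ is an integral of $H^*$. Choose $k\geq2$ with $\alpha^{\otimes k}\cong\one$.

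An integral spans the socle of an indecomposable summand of the self-injective algebra $H^*$. So it acts by zero on every indecomposable module that is not projective. Hence each composite $X^*\otimes X\to\cH\to\alpha$ factors through a projective.

For $x\in\im\Delta_k$, the morphism $\lambda^{\otimes k}x:\one\to\one$ therefore factors through a projective. It vanishes, since $\one$ is not projective. As $\lambda^{\otimes k}\iota^{\otimes k}\neq0$, the map $\Delta_k$ is not onto.
\end{proof}

\section{Blocks of $GL(m|n)$}

From now on $m\geq n\geq1$, the ground ring is a field of characteristic $0$, and $q$ is either $1$ or transcendental. Let $V$ be the vector representation of $U_q\mathfrak{gl}(m|n)$. A \textit{mixed tensor} is a summand of a direct sum of tensor words in $V$ and $V^*$. Let $\C$ be the category of subquotients of mixed tensors. Parity in these modules is determined by weight, so forgetting to vector spaces is a tensor functor. Thus $\C$ is the comodule category of a coribbon Hopf algebra $H$, a sign twist of $\mathcal O_q(GL(m|n))$.

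We first reduce to $q=1$. Over $\mathbb C((h))$ with $q=e^h$, the category $\C$ is equivalent to the category at $q=1$, with the same $V$, tensor product functor and duals \cite{Gee06,LZZ20}. Only the structure morphisms, such as the associator and the braiding, change. The maps $\Delta_k$ and the $\Ext$ groups in Proposition 2 use tensor products with one fixed bracketing, so they are unaffected. Our claims are also unaffected by enlarging the field, and any transcendental $q$ becomes $e^h$ after an enlargement. So we may assume that $q=1$ and that the field is algebraically closed.

Put $G=GL(m|n)$ and $G'=GL(m-1|n-1)$. Let $x^+=E_{m,m+1}$ and $x^-=E_{m+1,m}$. The Duflo--Serganova functors $D^\pm M=\ker x^\pm/\im x^\pm$ take values in $G'$-modules, graded by the eigenvalue of $E_{mm}$. We ignore parity shifts of $G'$-modules.

These are symmetric monoidal functors, and they send $V$ to the vector representation of $G'$ in degree $0$. A short exact sequence gives a long exact sequence for $D^\pm$, whose connecting map has degree $\pm1$. We also use the following facts.

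\begin{itemize}
\item[(G1)] $\C$ has enough projectives, and they coincide with the injectives. A module $M$ is projective if and only if $D^+M=D^-M=0$ \cite{DS05}.
\item[(G2)] There is a bijection $b\mapsto b'$ from the atypical blocks of $G$ to the blocks of $G'$, lowering atypicality by one, such that $D^\pm$ sends $b$ into $b'$ \cite{DS05}. A typical block is semisimple, with one simple module, which is projective.
\item[(G3)] A block of atypicality one is equivalent to the category of finite-dimensional modules over the zigzag algebra $\Lambda$ \cite{Ger98,BS12}. This algebra has idempotents $e_i$ and arrows $a_i\in e_i\Lambda e_{i-1}$, $b_i\in e_{i-1}\Lambda e_i$ for $i\in\mathbb Z$. Its relations are
\[
a_{i+1}a_i=0=b_ib_{i+1},\qquad z_i:=a_ib_i=b_{i+1}a_{i+1}.
\]
Write $S_i$ for the simple modules. The two uniserial modules with factors $S_{i-1},S_i$ are the Kac module $K_i$, with top $S_i$, and its contravariant dual $K_i'$. They satisfy $D^-K_i=0=D^+K_i'$.
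\item[(G4)] $\Ext^*(\one,\one)$ is the algebra of invariant polynomials on the odd part of $\mathfrak{gl}(m|n)$ \cite{BKN10}. In particular, the quadratic invariant $u\in\Ext^2(\one,\one)$ restricts nontrivially to the copy of $GL(1|1)$ on the coordinates $m,m+1$.
\end{itemize}

The indecomposable nonprojective $\Lambda$-modules are the \textit{strings}. A string with ends $i\le j$ has composition factors $S_i,\dots,S_j$, which lie alternately in the top and in the socle. Adjacent factors form modules of types $K$ and $K'$ alternately.

A ribbon subcategory of $\C$ is a system of colors if and only if it contains all projectives. Indeed, the condition in Definition 1 makes every module a subquotient of a color, and a projective subquotient is a summand. Conversely, substitute $X=\int^{P}P\otimes\Hom(P,X)$, with $P$ projective, and apply the Yoneda lemma. This shows that $\int^{X}X^*\boxtimes X$ is the same for every full subcategory containing the projectives, and for $\C$ it is $\bH$. In particular, mixed tensors are a system of colors.

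For the rest of this section, fix a block $b$ of atypicality one. Write $\supp^\pm X$ for the set of degrees in which $D^\pm X$ is nonzero. Part (b) of the next proposition can also be extracted from the classification of mixed tensors; see \cite{Hei17}.

\begin{proposition}
After shifting the numbering of the $S_i$, the following hold.
\begin{itemize}
\item[(a)] Let $X$ be a string with ends $i\le j$. If $j-i$ is odd, one of its two supports is empty and the other is $\{i,j\}$. If $j-i$ is even, the supports are $\{i\}$ and $\{j\}$ in some order, and the ordered pair of supports determines $X$.
\item[(b)] The only indecomposable nonprojective mixed tensor in $b$ is $S_0$.
\end{itemize}
\end{proposition}

\begin{proof}
Contravariant duality fixes $S_0$, preserves weights, and exchanges $x^+$ with $x^-$. So both supports of $S_0$ are the same set $I$, which is nonempty by (G1). The long exact sequences of $K_i$ and $K'_i$ give $\supp^\pm S_i=I+i$.

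Filter a string $X$ by the modules of type $K$ that occur in it and by the remaining simple factors, which are ends. Only the latter contribute to $D^-X$. The same holds for $D^+X$ with type $K'$.

If $j-i$ is even, one end remains for each sign. So the supports are $I+i$ and $I+j$. When $i<j$, the two strings with these ends give the two possible orders.

If $j-i$ is odd, no end remains for one sign, and both remain for the other. The connecting map is then either $D^-S_i\to D^-S_j$ of degree $-1$, or $D^+S_j\to D^+S_i$ of degree $+1$. In either case the degrees $\min I+i$ and $\max I+j$ survive. So these two degrees occur in $\supp^+X\cup\supp^-X$ for every string.

The simple module of $b'$ is projective, so it is a summand of a tensor word for $G'$. By (G2), some indecomposable mixed tensor $X$ in $b$ is not projective. The supports of a mixed tensor lie in $\{0\}$, so $\min I+i=0=\max I+j$. Thus $i=j$ and $I$ is a single point. Renumber so that $X=S_0$ and $I=\{0\}$. Both claims follow.
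\end{proof}

Put $S=S_0$ and $E_b=S^*\otimes S$. Matrix coefficients embed $E_b$ in the block component $\cH_b$ of $\cH$. We write $\Omega M$ for the kernel of a surjection from a projective onto $M$, and $\hat H^a(M)=\widehat{\Ext}{}^a(\one,M)$ for Tate cohomology. Thus $\hat H^a(\Omega M)=\hat H^{a-1}(M)$.

For $j\geq1$, the module $\Omega^jS$ is, up to projectives, the string with ends $-j,j$ whose top contains both ends. So $S$ occurs in its top for even $j$ and in its socle for odd $j$. It follows that
\begin{equation}\label{tate}
\dim\hat H^a(E_b)=\dim\widehat{\Ext}{}^a(S,S)=
\begin{cases}1&\text{if } a=0,2,4,\dots\text{ or }a=-1,-3,\dots,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}
We have $\cH_b=E_b\oplus F_b$, where $F_b$ is isomorphic to $\Omega E_b$ up to projective summands.
\end{proposition}

\begin{proof}
The algebra $\Lambda$ is symmetric. So under (G3), the block component of $\bH$ corresponds to the bimodule $\Lambda$, and its subcomodule $\mathbf E=S^*\boxtimes S$ corresponds to the span of $z_0$. Let $\mathbf N$ be the sub-bimodule spanned by $z_0,z_1,a_1,b_1$. Consider the subquotients
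\begin{align*}
Q_i^+&=\mathrm{span}(e_{i-1},a_i,b_i,z_i)\cong K_i^*\boxtimes K_i',\\
Q_i^-&=\mathrm{span}(e_i,a_i,b_i,z_{i-1})\cong (K_i')^*\boxtimes K_i .
\end{align*}
The quotient $\Lambda/\mathbf N$ is a direct sum of two bimodules. They have increasing filtrations with layers $Q_2^+,Q_3^+,\dots$ and $Q_0^-,Q_{-1}^-,\dots$.

After restriction to the diagonal copy of $G$, each $Q_i^\pm$ is killed by both $D^+$ and $D^-$, and so it is projective. Hence $\cH_b$ is the direct sum of $N$ and a projective, where $N$ is the restriction of $\mathbf N$.

The bimodule $\mathbf Z=\mathbf N/\mathbf E$ is spanned by $a_1,b_1,z_1$. So there are exact sequences
\[
0\to\mathbf E\to\mathbf N\to\mathbf Z\to0,\qquad 0\to\mathbf Z\to Q_1^+\to\mathbf E\to0 .
\]
The second shows that the restriction $Z$ of $\mathbf Z$ is $\Omega E_b$. It remains to show that the first splits on the diagonal. Splicing the two sequences gives a class $\theta\in\Ext^2_{G\times G}(\mathbf E,\mathbf E)$. Since $Q_1^+$ becomes projective, the connecting map $\Ext^1_G(Z,E_b)\to\Ext^2_G(E_b,E_b)$ is bijective. So it suffices to show that $\theta$ restricts to zero.

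The restriction of $V$ to $GL(1|1)$ is a sum of trivial modules and a projective. The same is therefore true of the mixed tensor $S$, and a trivial summand occurs because $D^+S\ne0$. By (G4), $u\otimes\mathrm{id}_S\neq0$. By (\ref{tate}), this class spans $\Ext^2(S,S)$, and dually $u\otimes\mathrm{id}_{S^*}$ spans $\Ext^2(S^*,S^*)$.

As $\Ext^1(S,S)=0$, the K\"unneth formula expresses $\theta$ as a combination of these two classes. Both restrict to $u\otimes\mathrm{id}_{E_b}$ on the diagonal. So $\theta$ restricts to $t\,(u\otimes\mathrm{id}_{E_b})$ for a scalar $t$.

The evaluation $E_b\to\one$ extends to $N$ by the counit. So its composite with the restriction of $\theta$ is zero. Under $\Ext^2(S^*\otimes S,\one)=\Ext^2(S,S)$, that composite is $t\,(u\otimes\mathrm{id}_S)$. Hence $t=0$.
\end{proof}

\section{The skein algebras of $GL(m|n)$}

The source and target of $\Delta_k$ are direct sums over $k$-tuples of blocks, and $\Delta_k$ respects this grading. For a typical block we put $E_b=0$ and $F_b=\cH_b$, which is projective.

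\begin{proposition}
Take mixed tensors as colors. Let $b_1,\dots,b_k$ be blocks of atypicality at most one, and put $E=E_{b_1}\otimes\dots\otimes E_{b_k}$. The corresponding component of $\Delta_k$ has kernel and cokernel
\[
\bigoplus_{j=1}^k\hat H^{-1-j}(E)^{\oplus\binom kj}\qquad\text{and}\qquad\bigoplus_{j=1}^k\hat H^{-j}(E)^{\oplus\binom kj}.
\]
For $i>0$, the corresponding component of $\Ext^i(\one,\cH^{\otimes k})$ is $\bigoplus_{j=0}^k\hat H^{i-j}(E)^{\oplus\binom kj}$.
\end{proposition}

\begin{proof}
We work with presheaves on $\A$ and their Day tensor product, as in \cite{BH26}. For a comodule $M$, put
\[
y(M)=\Hom(-,M),\qquad M^\flat=\int^{P}y(P)\otimes\Hom(P,M),
\]
where $P$ runs over the projectives in $\C$. The functor $\flat$ preserves colimits, and the natural map $M^\flat\to y(M)$ is an isomorphism for projective $M$. Using projective presentations, we obtain
\[
y(X)\otimes M^\flat=(X\otimes M)^\flat\ \ (X\in\A),\qquad M^\flat\otimes N^\flat=(M\otimes N)^\flat .
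\]
We also see that $M^\flat(\one)\to\Hom(\one,M)$ has kernel $\hat H^{-1}(M)$ and cokernel $\hat H^0(M)$.

Put $L_b=\int^{X\in\A\cap b}y(X^*\otimes X)$. The component of $\Delta_k$ in question is the value at $\one$ of
\[
L_{b_1}\otimes\dots\otimes L_{b_k}\to y(\cH_{b_1}\otimes\dots\otimes\cH_{b_k}).
\]
It suffices to take the coend $L_b$ over indecomposable objects. The projective ones give $\cH_b^\flat$. For an atypical block, Proposition 6 says that the only other one is $S$, which contributes $y(E_b)$.

The remaining relations come from morphisms $P\to S$ and $S\to P$, with $P$ projective. Each identifies the two composites of a map into $E_b^\flat$ with the maps $E_b^\flat\to y(E_b)$ and $E_b^\flat\to\cH_b^\flat$. For the projective cover of $S$, the map into $E_b^\flat$ is onto. So $L_b$ is the pushout of $y(E_b)\leftarrow E_b^\flat\to\cH_b^\flat$. Proposition 7 gives
\[
L_b=y(E_b)\oplus F_b^\flat ,
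\]
and this also holds for typical blocks.

For $J\subset\{1,\dots,k\}$, let $M_J$ be the tensor product with factor $F_{b_i}$ for $i\in J$ and factor $E_{b_i}$ otherwise. Our map is the direct sum of the identity of $\Hom(\one,E)$ and the maps $M_J^\flat(\one)\to\Hom(\one,M_J)$ for nonempty $J$. Up to projectives, $M_J$ is $\Omega^{|J|}E$. This gives the kernel and cokernel. The last claim follows from $\bigotimes_i\cH_{b_i}=\bigoplus_JM_J$.
\end{proof}

\begin{theorem}
Let $m\geq n\geq 1$, and let $q$ be $1$ or transcendental, in characteristic $0$. Let $\Sigma$ be a connected triangulated surface without boundary.
\begin{itemize}
\item[(a)] No system of colors for $GL(m|n)$ has a triangular decomposition on $\Sigma$.
\item[(b)] With mixed tensors as colors, $\Delta$ is not injective and $\im\Delta\neq HH^0$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix a block $b$ of atypicality one. Such a block exists by (G2), since $G'$ has typical modules.

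(a) Suppose that $\A$ has a triangular decomposition. By Proposition 2, $\Delta_1$ is bijective. Its source is $\bigoplus_X\End(X)$ modulo commutators. The identities of nonisomorphic indecomposable colors are linearly independent there, as one sees by taking traces on multiplicity spaces. So their supercharacters are linearly independent.

As in Theorem 2(b), the image of the $b$ component is spanned by the supercharacters of the indecomposable colors in $b$. The target contains the linearly independent supercharacters of the $S_i$. Hence the indecomposable colors in $b$ give a basis of the Grothendieck group of $b$, tensored with the ground field.

All projectives are colors. Their classes $[S_{i-1}]+2[S_i]+[S_{i+1}]$ span a subspace of codimension two. So $b$ contains exactly two indecomposable nonprojective colors. In particular, the supports of all colors in $b$ lie in a fixed bounded set.

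Let $X$ and $Y$ be such colors, possibly equal. Fix a sign, and take $s\in\supp^\pm X$ and $t\in\supp^\pm Y$. The simple module $S'$ of $b'$ is a summand of $(S'\otimes S'^*)^{\otimes j}\otimes S'$ for every $j$. By (G2), the $b$ component of the color $(X\otimes Y^*)^{\otimes j}\otimes X$ has $s+j(s-t)$ in its support. Boundedness forces $s=t$.

Taking $X=Y$ rules out the strings in Proposition 6(a) with $j-i$ odd. For the other strings both supports are single points, and we have just shown that they agree for $X$ and $Y$. So $X\cong Y$, and $b$ contains at most one indecomposable nonprojective color. This is a contradiction.

(b) By Proposition 8 and (\ref{tate}), the cokernel of $\Delta_1$ contains $\hat H^{-1}(E_b)\neq0$. The kernel of $\Delta_2$ contains $\hat H^{-3}(E_b\otimes E_b)$. The module $E_b=S^*\otimes S$ is an algebra, so it is a summand of $E_b\otimes E_b$. Hence this kernel contains $\hat H^{-3}(E_b)\neq0$. Both maps are summands of $\Delta$, by Proposition 2.
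\end{proof}

For $n=1$, every block has atypicality at most one, and we get a complete answer. Let $\Sk'(\Sigma)$ be the skein algebra for the ordinary group $GL(m-1)$. For $m=1$ this is the ground field. By Proposition 2, it is the direct sum of the finite-dimensional spaces $\Hom_{G'}(\one,\bigotimes_iS_i'^*\otimes S_i')$, over $k$-tuples of simple $G'$-modules $S_i'$. By (G2), we can regard it as graded by $k$-tuples of blocks of $G$.

\begin{theorem}
Take $GL(m|1)$ with mixed tensors as colors, and with $q$ as in Theorem 3. Let $\Sigma$ be a connected triangulated surface without boundary, and let $k$ be the rank of $H_1(\Sigma)$. There is an exact sequence of graded vector spaces
\[
0\to\Sk'(\Sigma)^{\oplus(2^{k-1}-1)}\to\Sk(\Sigma)\xrightarrow{\ \Delta\ }HH^0\to\Sk'(\Sigma)^{\oplus2^{k-1}}\to0 .
\]
For $i>0$ we have $HH^i\cong\Sk'(\Sigma)^{\oplus h_i}$, where
\[
h_i=\sum_{\substack{0\le j\le i\\ j\equiv i\ (2)}}\binom kj+\sum_{\substack{j>i\\ j\not\equiv i\ (2)}}\binom kj .
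\]
\end{theorem}

\begin{proof}
By Proposition 6, a mixed tensor $X$ is a direct sum of projectives and of the simple modules $S$ of the atypical blocks. In the principal block, $S=\one$. Only these trivial summands contribute to $\hat H^a(X)$. By (G2), they are also the only summands that contribute invariants to $D^+X$. Therefore
\[
\hat H^a(X)\cong\hat H^a(\one)\otimes\Hom_{G'}(\one,D^+X).
\]

By the first fundamental theorem for $GL(m-1)$, all morphisms between tensor words for $G'$ are combinations of permutations, evaluations and coevaluations. So $D^+$ is full on mixed tensors. Since $\End(S)$ is one-dimensional, $D^+S$ is the simple module of the corresponding block of $G'$. Thus, for $E$ as in Proposition 8, $\Hom_{G'}(\one,D^+E)$ is the matching graded piece of $\Sk'(\Sigma)$.

Now apply Proposition 8, with $\hat H^a(\one)$ given by (\ref{tate}). The kernel receives $\binom kj$ copies for each even $j\geq2$, for a total of $2^{k-1}-1$. The cokernel receives $\binom kj$ copies for each odd $j$, for a total of $2^{k-1}$. For $i>0$, the group $HH^i$ receives $\binom kj$ copies when $i-j$ is even and nonnegative, or odd and negative.
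\end{proof}

For the once-punctured torus and for the pair of pants, the $GL(1|1)$ splitting morphism therefore has a one-dimensional kernel, and its image has codimension two in $HH^0$.

\end{document}
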